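\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bA}{\mathbf A}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title[Stabilizers and Adapted Pairs]{Commutative Stabilizers and the Integrality of Adapted Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

Joseph proved that if $(h,\eta)$ is an adapted pair for a truncated parabolic subalgebra of $\mathfrak{sp}(2n)$, then $\ad h$ has integer eigenvalues. We give a short proof which uses no roots and no case analysis. It has two steps. First, integrality holds for every regular Lie algebra whose generic coadjoint stabilizers are commutative \emph{as groups}. Second, these groups are commutative when the Lie algebra comes from an associative algebra with involution. The same proof settles all truncated biparabolic subalgebras in type $C$, and all regular ones in types $B$ and $D$.

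\section{Introduction}

We work over an algebraically closed field $\bk$ of characteristic zero. A property holds at a \emph{generic} point if it holds on some dense open set.

\subsection{Adapted Pairs}\label{1.1}

Let $W$ be a finite dimensional vector space and $\bA$ a closed connected subgroup of $\GL(W)$, with Lie algebra $\fa$. For $\xi\in\fa^*$, write $\bA^\xi$ and $\fa^\xi$ for its stabilizers under the coadjoint action. The least value of $\dim\fa^\xi$ is the index $\ell(\fa)$, and $\xi$ is regular when this value is attained.

An \emph{adapted pair} $(h,\eta)$ consists of an ad-semisimple $h\in\fa$ and a regular $\eta\in\fa^*$ with $(\ad h)\eta=-\eta$. We call it \emph{integral} if all eigenvalues of $\ad h$ on $\fa$ are integers.

\subsection{Semi-invariants}\label{1.2}

View the symmetric algebra $S(\fa)$ as the algebra of polynomial functions on $\fa^*$. Let $Y(\fa)$ be the subalgebra of invariants and $Sy(\fa)$ the span of the semi-invariants. The Lie algebra $\fa$ is called \emph{regular} if $Sy(\fa)=Y(\fa)$ and this is a polynomial algebra. We use the following theorem of Joseph and Shafrir \cite[Cor.~2.3]{JS}.

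\begin{itemize}
\item[(S)] \emph{Let $(h,\eta)$ be an adapted pair for a regular Lie algebra $\fa$, and $V$ an $\ad h$ stable complement to $(\ad\fa)\eta$ in $\fa^*$. Then the eigenvalues of $\ad h$ on $V$ are non-negative integers, and restriction of functions is an isomorphism of $Y(\fa)$ onto $\bk[\eta+V]$.}
\end{itemize}
In particular, distinct points of $\eta+V$ lie in distinct $\bA$ orbits.

\subsection{Truncated Biparabolics}\label{1.3}

A subalgebra $\fq$ of a simple Lie algebra $\fg$ is \emph{biparabolic} if $\fq=\mathfrak p\cap\mathfrak p'$, where $\mathfrak p,\mathfrak p'$ are parabolic and $\mathfrak p+\mathfrak p'=\fg$. The choice $\mathfrak p'=\fg$ gives the parabolic subalgebras. The \emph{canonical truncation} $\fq_\Lambda$ is the common kernel of the characters by which $\fq$ acts on the semi-invariants in $S(\fq)$. It is an algebraic subalgebra containing $[\fq,\fq]$, and $Sy(\fq)=Sy(\fq_\Lambda)=Y(\fq_\Lambda)$ by a result of Borho and Chevalley (see \cite{OV}). The next result is due to Fauquant-Millet and Joseph \cite{FJ1} for parabolics, and to Joseph \cite{J1} for biparabolics.

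\begin{itemize}
\item[(P)] \emph{If $\fq$ is a biparabolic subalgebra of $\mathfrak{sp}(2n)$, then $Sy(\fq)$ is polynomial. Thus $\fq_\Lambda$ is regular.}
\end{itemize}

\subsection{Integrality}\label{1.4}

Elashvili asked whether adapted pairs are always integral. They need not be, but they are for truncated biparabolics in type $A$ (see \cite[1.9]{FJ2}). The main theorem of \cite{J2}, stated there in 8.1, is the parabolic case of (i) below.

\begin{thm}
Let $\fq$ be a biparabolic subalgebra of a simple Lie algebra $\fg$. Every adapted pair for $\fq_\Lambda$ is integral in each of the following cases.

\noindent{\rm (i)} $\fg=\mathfrak{sp}(2n)$.

\noindent{\rm (ii)} $\fg=\mathfrak{so}(n)$ and $Sy(\fq)$ is polynomial.
\end{thm}

In this generality \cite[6.8]{J2} shows that the eigenvalues lie in $\frac12\mathbb Z$, and integrality is left open. The separate results of \cite{J2} on Frobenius biparabolics and on the exceptional types are not considered here.

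The proof in \cite{J2} studies the subalgebra $\fa_{\mathbb Z}$ of $\fa=\fq_\Lambda$ on which $\ad h$ has integer eigenvalues. It establishes a structure theorem for $Sy(\fa_{\mathbb Z})$, lists the possible root systems of $\fa_{\mathbb Z}$ using Dynkin's theory, and excludes the proper ones by computing the weights of the generators of $Sy(\fa_{\mathbb Z})$. We keep its starting point, namely (S) and (P), and need none of these further steps.

Over $\mathbb C$ our idea is the following. Integrality says that $\theta=\exp(2\pi ih)$ is central in $\bA$. By (S), $\theta$ fixes every $\xi\in\eta+V$. If generic stabilizers are commutative, then $g\xi\mapsto g\theta g^{-1}$ is a well defined rational map on $\fa^*$. It has degree zero and no poles, so it is constant, and $\theta$ is central. This is carried out in Section \ref{2}. Commutativity is proved in Section \ref{3}.

\subsection{Related Work}\label{1.5}

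Spreading out an element from a section and extending it to the whole space is a familiar device for reductive groups. It underlies Kostant's description of covariants \cite{K} and Ng\^o's treatment of the regular centralizer \cite[2.1]{N}. The argument on denominators in \ref{2.2} is that of Chevalley and Dixmier, and the vanishing at $\eta$ of homogeneous invariants of positive degree is noted in \cite[1.8]{FJ2}.

Duflo and Vergne \cite{DV} proved that the \emph{Lie algebra} $\fa^\xi$ is commutative for regular $\xi$. We need the whole group $\bA^\xi$, since $\theta$ is not known in advance to lie in its identity component. For this we adapt their perturbation argument in \ref{3.2}. Generic and reductive stabilizers for parabolics and biparabolics have been studied by inductive methods in \cite{P}, \cite{DKT} and \cite{MY}; we do not use those results.

\section{The Regular Case}\label{2}

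Let $\bA\subset\GL(W)$ be as in \ref{1.1}. Throughout this section $\fa$ is regular and $(h,\eta)$ is an adapted pair. The semisimple part of $h\in\End W$ lies in $\fa$ and induces the same derivation of $\fa$, so we may assume that $h$ is diagonalizable on $W$. We may also assume that $\eta\neq0$, since otherwise $\fa$ is commutative and $\ad h=0$.

\subsection{}\label{2.1}

Let $\bT$ be the smallest closed subgroup of $\bA$ whose Lie algebra contains $h$. It is a torus. By minimality, every $\ad h$ stable subspace of $\fa^*$ is $\bT$ stable, and a character $\nu$ of $\bT$ with $d\nu(h)=0$ is trivial.

In particular $\bT$ acts on $\bk\eta$ by a character $\chi$ with $d\chi(h)=-1$, and $\chi:\bT\to\bk^*$ is surjective.

\begin{lemma}
The eigenvalues of $h$ on a rational $\bT$ module are all integers if and only if $\Ker\chi$ acts trivially on it.
\end{lemma}

\begin{proof}
The eigenvalues are the $d\nu(h)$, where $\nu$ runs over the weights. For $m\in\mathbb Z$, we have $d\nu(h)=m$ if and only if $\nu\chi^m$ is trivial. The powers of $\chi$ are exactly the characters which are trivial on $\Ker\chi$.
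\end{proof}

\subsection{}\label{2.2}

Let $\bA$ act on $\End W$ by conjugation.

\begin{lemma}
Let $\Phi:\fa^*\dashrightarrow\End W$ be an $\bA$ equivariant rational map which is homogeneous of degree zero and defined at $\eta$. Then $\Phi$ is constant.
\end{lemma}

\begin{proof}
Let $f\in S(\fa)$ be the least common denominator of the matrix entries of $\Phi$. It generates the ideal $\{p\in S(\fa)\mid p\Phi\text{ is polynomial}\}$, which is stable under $\bA$ and under dilations of $\fa^*$. So $f$ is a homogeneous semi-invariant, and it is invariant because $Sy(\fa)=Y(\fa)$. Hence
$$f(\eta)=f(t\eta)=\chi(t)^{\deg f}f(\eta)\quad\text{for all }t\in\bT.$$
As $\Phi$ is defined at $\eta$, we have $f(\eta)\ne0$, and so $\deg f=0$. Thus $\Phi$ is a polynomial map of degree zero.
\end{proof}

\subsection{}\label{2.3}

We can now prove the criterion for integrality.

\begin{prop}
If $\bA^\xi$ is commutative for generic $\xi\in\fa^*$, then $(h,\eta)$ is integral.
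\end{prop}

\begin{proof}
Fix $\theta\in\Ker\chi$. By Lemma \ref{2.1} it suffices to show that $\theta$ is central in $\bA$. Choose $V$ as in (S). By (S) and Lemma \ref{2.1}, $\theta$ fixes every point of $\eta+V$. Define two morphisms on $\bA\times(\eta+V)$ by
$$\mu(g,\xi)=g\xi\in\fa^*,\qquad \varphi(g,\xi)=g\theta g^{-1}\in\End W.$$
The differential of $\mu$ at $(1,\eta)$ has image $(\ad\fa)\eta+V=\fa^*$. So $\mu$ is smooth at this point, and in particular dominant.

Suppose that $g\xi=g'\xi'$, with $\xi,\xi'\in\eta+V$, and that this point has commutative stabilizer. Then $\xi=\xi'$ by (S). Both $g^{-1}g'$ and $\theta$ lie in the commutative group $\bA^\xi$, so $g\theta g^{-1}=g'\theta g'^{-1}$. Thus $\varphi$ is constant on the generic fibres of $\mu$. In characteristic zero this implies that
$$\varphi=\Phi\circ\mu$$
for a unique rational map $\Phi:\fa^*\dashrightarrow\End W$. We check the hypotheses of Lemma \ref{2.2}.

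The map $\Phi$ is equivariant because $\mu$ and $\varphi$ are.

Given $c\in\bk^*$, choose $t\in\bT$ with $\chi(t)=c$. For $\xi\in\eta+V$, the point $\xi'=ct^{-1}\xi$ again lies in $\eta+V$. We have $\mu(gt,\xi')=c\,\mu(g,\xi)$, while $\varphi(gt,\xi')=\varphi(g,\xi)$ because $t$ commutes with $\theta$. So $\Phi$ is homogeneous of degree zero.

Let $R$ be the local ring of $\fa^*$ at $\eta$, and $R'$ that of $\bA\times(\eta+V)$ at $(1,\eta)$. By smoothness, $\mu$ makes $R'$ a faithfully flat extension of $R$. Write an entry of $\Phi$ as $p/q$, with $p,q\in R$. It lies in $R'$ since $\varphi$ is a morphism, so $p\in qR'\cap R=qR$. Hence $\Phi$ is defined at $\eta$.

By Lemma \ref{2.2}, $\Phi$ is constant. Therefore $g\theta g^{-1}=\theta$ for all $g\in\bA$.
\end{proof}

\section{Generic Stabilizers}\label{3}

\subsection{}\label{3.1}

The following fact is standard. Here $\bA$ is any closed connected subgroup of $\GL(W)$.

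\begin{lemma}
For generic $\xi\in\fa^*$, every element of $\bA^\xi$ commutes with every element of $\fa^\xi$. Consequently the identity component of $\bA^\xi$ is central in $\bA^\xi$.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{R} there are $\ell(\fa)$ algebraically independent invariant rational functions on $\fa^*$. At a generic point $\xi$, their differentials are linearly independent elements of $\fa$. By invariance, these elements are fixed by $\bA^\xi$ and lie in the annihilator of $(\ad\fa)\xi$, which is $\fa^\xi$. They span it because $\dim\fa^\xi=\ell(\fa)$.
\end{proof}

\subsection{}\label{3.2}

Now give $W$ a non-degenerate symmetric or alternating form, and let $x^*$ denote the adjoint of $x\in\End W$. Let $E$ be a unital associative subalgebra of $\End W$ stable under $*$, and set $E_\pm=\{x\in E\mid x^*=\pm x\}$. Then $E=E_+\oplus E_-$ and $[E_+,E_+]\subset E_-$. Let $\bQ$ be the identity component of the group $\{u\in E\mid u^*u=1\}$. Its Lie algebra is $\fq:=E_-$.

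\begin{lemma}
The group $\bQ^\zeta$ is commutative for generic $\zeta\in\fq^*$.
\end{lemma}

\begin{proof}
For $\zeta\in\fq^*$, consider the alternating form $B_\zeta(x,y)=\zeta([x,y])$ on $E_+$. Take $\zeta$ such that $B_\zeta$ has maximal rank and the conclusion of Lemma \ref{3.1} holds for $\bQ^\zeta$. Let $N\subset E_+$ be the kernel of $B_\zeta$.

We claim that any two elements $x,y\in N$ commute. If not, choose $\zeta'\in\fq^*$ with $\zeta'([x,y])=1$, and a complement $C$ to $N$ in $E_+$. As a polynomial in $s$, the determinant of $B_{\zeta+s\zeta'}$ on $C\oplus\bk x\oplus\bk y$ is
$$s^2\det(B_\zeta|_C)+\text{terms of higher degree}.$$
It is non-zero for some $s\in\bk$, which contradicts the maximality of the rank.

Extend $\zeta$ to $E$ by zero on $E_+$, and take $u\in\bQ^\zeta$. Conjugation by $u$ preserves $E_+$ and $E_-$, so it fixes the extended form. Hence $\zeta(uy)=\zeta(yu)$ for all $y\in E$. The same holds for $u^{-1}=u^*$, and therefore for the two components
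$$u_\pm=\tfrac12(u\pm u^{-1})\in E_\pm$$
of $u$. Thus $u_+\in N$ and $u_-\in\fq^\zeta$.

Let $v=v_++v_-$ be a second element of $\bQ^\zeta$. By Lemma \ref{3.1}, $v_-$ commutes with $u$ and $u^{-1}$, hence with $u_+$. By the claim, $v_+$ commutes with $u_+$. So $v$ commutes with $u_+$. It also commutes with $u_-$, again by Lemma \ref{3.1}. Hence $uv=vu$.
\end{proof}

\subsection{}\label{3.3}

Commutativity survives truncation. Keep the notation of \ref{3.2}.

\begin{prop}
Let $\bA$ be a closed connected subgroup of $\bQ$ whose Lie algebra $\fa$ contains $[\fq,\fq]$. Then $\bA^\xi$ is commutative for generic $\xi\in\fa^*$.
\end{prop}

\begin{proof}
By Lemma \ref{3.2}, a generic $\xi\in\fa^*$ is the restriction of some $\zeta\in\fq^*$ with $\bQ^\zeta$ commutative. By Lemma \ref{3.1} we may also assume that the identity component $\mathbf H$ of $\bA^\xi$ is central in $\bA^\xi$.

Since $\fa\supset[\fq,\fq]$, the group $\bQ$ acts trivially on the annihilator $\fa^\perp\subset\fq^*$. Therefore
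$$\delta:\bA^\xi\to\fa^\perp,\qquad \delta(g)=g\zeta-\zeta,$$
is a homomorphism of algebraic groups. Its image is a closed subgroup of a vector space in characteristic zero. It is thus connected, and so equals $\delta(\mathbf H)$. Hence $\bA^\xi=\mathbf H\cdot\Ker\delta$, where $\mathbf H$ is central and $\Ker\delta\subset\bQ^\zeta$ is commutative.
\end{proof}

\section{Integrality for Truncated Biparabolics}\label{4}

\subsection{Proof of Theorem \ref{1.4}}\label{4.1}

Write $\fg=\{x\in\End W\mid x^*=-x\}$, where $W$ is the natural module. A parabolic subalgebra of $\fg$ is the stabilizer of a flag of isotropic subspaces of $W$. So $\fq$ is the stabilizer in $\fg$ of a finite family of subspaces. Let $E$ be the algebra of all endomorphisms of $W$ which preserve these subspaces and their orthogonals. An endomorphism $x$ preserves a subspace $U$ if and only if $x^*$ preserves $U^\perp$. It follows that $E$ is stable under $*$ and that $E_-=\fq$.

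Define $\bQ$ as in \ref{3.2}, and let $\bA\subset\bQ$ be the closed connected subgroup with Lie algebra $\fa=\fq_\Lambda$. Its generic coadjoint stabilizers are commutative by Proposition \ref{3.3}. The Lie algebra $\fa$ is regular, by (P) in case (i) and by hypothesis in case (ii). By Proposition \ref{2.3}, every adapted pair for $\fa$ is integral. \qed

\subsection{Remarks}\label{4.2}

\

\textbf{Remark 1.} For $x\in\fg$ as in \ref{4.1}, one may instead take $E$ to be the commutant of $x$ in $\End W$. This proves integrality for every centralizer $\fg^x$ in types $B$, $C$, $D$ which is a regular Lie algebra.

\textbf{Remark 2.} The statement of \cite[Thm.~8.1]{J2} speaks of adapted pairs for $\fq$. As the abstract and the section title there indicate, pairs for $\fq_\Lambda$ are meant. The distinction matters. Let $\fq\subset\mathfrak{sp}(4)$ be the parabolic subalgebra of block matrices $\left(\begin{smallmatrix}X&Z\\0&-X^t\end{smallmatrix}\right)$ with $Z=Z^t$, and let $\eta$ be the linear form $\tr Z$. Then $\fq^\eta=\mathfrak{so}(2)$ and $\dim\fq$ is odd, so $\eta$ is regular. Every $h$ with $Z=0$ and $X\in\frac12\mathrm{Id}+\mathfrak{so}(2)$ gives an adapted pair $(h,\eta)$ for $\fq$, and most of these are not integral.

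\section{Index of Notation}

Each symbol is listed under the subsection which introduces it.

\medskip

\ref{1.1}\quad $W,\ \bA,\ \fa,\ \bA^\xi,\ \fa^\xi,\ \ell(\fa),\ (h,\eta)$.

\ref{1.2}\quad $S(\fa),\ Y(\fa),\ Sy(\fa),\ V$.

\ref{1.3}\quad $\fq_\Lambda$.

\ref{2.1}\quad $\bT,\ \chi$.

\ref{3.2}\quad $x^*,\ E,\ E_\pm,\ \bQ$.

\end{document}
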